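# A sharp quantitative Druet criterion for fractional Sobolev and Hartree Brezis–Nirenberg problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimensions $2s<N<4s$, the Brezis–Nirenberg infimum for $(-\Delta)^s+a$, with Sobolev or Hartree nonlinearity, lies below the sharp constant exactly when the Robin function $\phi_a$ is negative somewhere. We prove that the gap is comparable to $(\inf\phi_a)_-^{2s/(4s-N)}$, for bounded potentials on arbitrary bounded open sets. We also prove that a critical potential is strictly negative, with a universal bound, at every zero of its Robin function. Earlier work assumes this negativity, even for $-\Delta$ in $\mathbb R^3$. Finally, we obtain exact energy and blow-up asymptotics near every continuous critical potential in the whole range $2s<N<4s$. The main tool is a Hopf lemma on the hyperbolic space of bubble parameters.

## 1. Introduction

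### 1.1 Setting

Throughout, $0<s\le1$, $2s<N<4s$, $0\le\mu<N$, and
$$\tau=N-2s,\qquad \theta=4s-N,\qquad q=\frac{2N}{\tau},\qquad p=\frac{2N-\mu}{\tau}.$$
Thus $\tau+\theta=2s$, $2\tau+\theta=N$, $0<\theta<2$ and $2<q/2<p\le q$. We use the positive constants
$$\gamma=\frac{4^s\pi^{N/2}\Gamma(s)}{\Gamma(\tau/2)},\quad A=\frac{4^s\Gamma(\frac N2+s)}{\Gamma(\tau/2)},\quad I=\int_{\mathbb R^N}\frac{dx}{(1+|x|^2)^{N}},\quad J=\int_{\mathbb R^N}\Big(\frac1{|x|^{2\tau}}-\frac1{(1+|x|^2)^{\tau}}\Big)dx .$$

Let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set, and let $X$ be the closure of $C_c^\infty(\Omega)$ in $\dot H^s(\mathbb R^N)$. For Lipschitz $\Omega$, this is the space of $H^s$ functions vanishing outside $\Omega$. For $a\in L^\infty(\Omega)$ put
$$[u]_\mu=\Big(\iint\frac{|u(x)|^p|u(y)|^p}{|x-y|^\mu}\,dx\,dy\Big)^{\frac1{2p}},\qquad S_\mu(a)=\inf_{0\ne u\in X}\frac{\|(-\Delta)^{s/2}u\|_{L^2}^2+\int_\Omega au^2}{[u]_\mu^2}.$$
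For $\mu=0$ this is the Sobolev quotient, and for $\mu>0$ it is the Hartree quotient. Let $S_\mu$ be the sharp constant on $\mathbb R^N$ without potential.

All potentials are assumed *coercive*: the numerator is at least $c\|(-\Delta)^{s/2}u\|_{L^2}^2$ on $X$, for some $c>0$. Let $G_a$ be the Green function, normalized by $((-\Delta)^s+a)G_a(\cdot,y)=\gamma\delta_y$ and extended by zero outside $\Omega\times\Omega$. Put
$$H_a(x,y)=|x-y|^{-\tau}-G_a(x,y),\qquad \phi_a(z)=H_a(z,z),$$
$$\delta(a)=1-\frac{S_\mu(a)}{S_\mu},\qquad m(a)=\max\{0,-\inf_\Omega\phi_a\}.$$
A continuous $a$ is *critical*, in the sense of Hebey and Vaugon, if $\delta(a)=0$ and $S_\mu(\tilde a)<S_\mu$ for every continuous $\tilde a\le a$ with $\tilde a\not\equiv a$.

### 1.2 Known results

**The criterion.** On $C^2$ domains and for $a\in C(\overline\Omega)$,
$$m(a)>0\iff\delta(a)>0\iff S_\mu(a)\text{ is attained}.\tag{1.1}$$
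For $s=1$ and $\mu=0$, this was conjectured by Brezis and proved by Druet [D]; see also Esposito [E]. For $s<1$ and $\mu=0$ it is due to De Nitti and König [DK]. For $s<1$ and $0<\mu<N$ it is the main theorem of Vaira, Wu and Yang [VWY]. For $s=1$ and $\mu>0$, see [GGYZ] and [G]; the latter proves (1.1) for small $\mu$ and $C^1$ potentials.

**Asymptotics.** For critical $a$, the leading term of $\delta(a+\varepsilon V)$ and the blow-up of almost-minimizers were found by Frank, König and Kovařík [FKK1] for $s=1$, $\mu=0$. Hartree versions for $s=1$ are in [GGYZ, G]. For $s<1$, the known ranges are $N>8s/3$ if $\mu=0$ [DK], and $N>5s/2$ if $\mu>0$ [VWY]. De Nitti and König expect their result to hold for all $2s<N<4s$.

These asymptotics are proved for $a\in C^1(\Omega)$, under the hypothesis
$$a<0\quad\text{on }Z:=\{\phi_a=0\}.\tag{1.2}$$
Only $a\le0$ on $Z$ was known to follow from criticality [FKK1, Cor. 2.2]. Hypothesis (1.2) is also imposed in the blow-up analysis of solutions in [FKK2, WY].

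### 1.3 New results

**Theorem 1 (sharp quantitative criterion).** *Let $\Omega$ be any bounded open set and let $a\in L^\infty(\Omega)$. Suppose that $\operatorname{diam}\Omega\le M$, $\|a\|_\infty\le M$, and $a$ is coercive with constant $1/M$. Then*
$$C^{-1}\,m(a)^{\frac{2s}{4s-N}}\ \le\ 1-\frac{S_\mu(a)}{S_\mu}\ \le\ C\,m(a)^{\frac{2s}{4s-N}},\qquad C=C(N,s,\mu,M).$$
*Moreover, $S_\mu(a)$ is attained if and only if $m(a)>0$.*

This contains (1.1), and it requires no regularity of $\partial\Omega$ or of $a$. The upper bound is the substantial half.

**Theorem 2 (hypothesis (1.2) always holds).** *There is $c_0=c_0(N,s)>0$ with the following property. Let $\Omega$ be any bounded open set, and let $a\in L^\infty(\Omega)$ be coercive with $\phi_a\ge0$. If $\phi_a(z)=0$ and $a$ is continuous at $z$, then*
$$a(z)\le-c_0\,|\Omega|^{-2s/N}.$$

For exact asymptotics we use the following condition, which every Lipschitz set satisfies:
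$$|B_r(x)\setminus\Omega|\ge c\,r^N\qquad\text{for all }x\notin\Omega,\ r>0.\tag{T}$$
For $\zeta=(z,t)\in\mathbb R^N\times(0,\infty)$ let
$$U_\zeta(x)=\Big(\frac t{t^2+|x-z|^2}\Big)^{\tau/2},\qquad\text{so that}\qquad(-\Delta)^sU_\zeta=AU_\zeta^{q-1}.$$
Let $\psi_{b,\zeta}\in X$ solve $((-\Delta)^s+b)\psi=AU_\zeta^{q-1}$ in $\Omega$.

**Theorem 3 (exact asymptotics in the full range).** *Assume (T). Let $a\in L^\infty(\Omega)\cap C(\Omega)$ be coercive with $\inf\phi_a=0$; every critical potential has these properties. For $b$ near $a$ in $L^\infty$, put*
$$\Phi_b(z)=\frac{|\gamma\phi_b(z)|^{2s/\theta}}{|a(z)|^{\tau/\theta}}\ \text{ if }\phi_b(z)<0,\qquad \Phi_b(z)=0\ \text{ otherwise}.$$
*Then, as $\|b-a\|_\infty\to0$,*
$$\delta(b)=(C_*+o(1))\max_\Omega\Phi_b,\qquad C_*=\frac{\theta}{2sAI}\Big(\frac{\tau}{2sJ}\Big)^{\tau/\theta}.\tag{1.3}$$

*Further, let $b_n\to a$ in $L^\infty$ with $\delta_n=\delta(b_n)>0$. Let $u_n\in X$ satisfy $[u_n]_\mu=[U_{0,1}]_\mu$ and have quotient $S_\mu(b_n)+o(\delta_n)$. Then, along a subsequence, $u_n=\alpha_n(\psi_{b_n,(z_n,t_n)}+r_n)$, where $z_n\to z_0\in Z$ and*
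$$\Phi_{b_n}(z_n)\sim\max\Phi_{b_n},\qquad t_n^\theta\sim\frac{\tau\gamma|\phi_{b_n}(z_n)|}{2sJ|a(z_0)|},\qquad\|(-\Delta)^{s/2}r_n\|_{L^2}^2=o(\delta_n),\qquad|\alpha_n|=1+O(\delta_n).$$

Let $R_a=((-\Delta)^s+a)^{-1}$ on $L^2(\Omega)$. For $V\in L^\infty(\Omega)$ put
$$Q_V(z)=\int_\Omega V\,G_a(z,\cdot)^2,\qquad B_V(z)=\int_\Omega VG_a(z,\cdot)\;R_a\big(VG_a(z,\cdot)\big).$$

**Corollary 4.** *Under the assumptions of Theorem 3, the following hold as $\varepsilon\to0^+$.*

*(a) If $\min_ZQ_V<0$, then*
$$\varepsilon^{-2s/\theta}\,\delta(a+\varepsilon V)\to C_*\max_Z\frac{(Q_V)_-^{2s/\theta}}{|a|^{\tau/\theta}}.$$
*Along subsequences, almost-minimizers concentrate at a maximum point $z_0$, with $\phi_a(z_\varepsilon)=o(\varepsilon)$ and $t_\varepsilon^\theta/\varepsilon\to\tau|Q_V(z_0)|/(2sJ|a(z_0)|)$.*

*(b) If $\min_ZQ_V>0$, then $\delta(a+\varepsilon V)=0$ for small $\varepsilon$.*

*(c) If $\min_ZQ_V=0$, $V\not\equiv0$ and $\Omega$ is connected, then $\delta(a+\varepsilon V)\ge c\,\varepsilon^{4s/\theta}$. Suppose in addition that $z_0$ is the only zero of $Q_V$ on $Z$, and that*
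$$\gamma\phi_a(z_0+y)=y\cdot\mathsf My+o(|y|^2),\qquad Q_V(z_0+y)=\mathsf v\cdot y+o(|y|),$$
*with $\mathsf M$ positive definite. Then*
$$\varepsilon^{-4s/\theta}\,\delta(a+\varepsilon V)\to C_*|a(z_0)|^{-\tau/\theta}\Big(B_V(z_0)+\tfrac14\,\mathsf v\cdot\mathsf M^{-1}\mathsf v\Big)^{2s/\theta}.$$

Parts (a) and (b) give the asymptotics of [FKK1, DK, VWY] without the restriction on $N$, the $C^1$ assumption or (1.2). The blow-up profile is expressed here through $\psi_{b,\zeta}$. Part (c) concerns the borderline case left open in those papers.

**Method.** To each bubble parameter $\zeta$ we attach a linear eigenvalue $\Lambda_a(\zeta)$. It satisfies an exact differential inequality on hyperbolic space. If $\delta(a)=0$, a barrier argument gives $\Lambda_a(z,t)-1\ge ct^{2s}$ for small $t$. This bound replaces (1.2) everywhere.

Constants $c,C$ depend only on $N,s,\mu,M$, and on the constant in (T) when (T) is assumed. We write $d(z)=\operatorname{dist}(z,\mathbb R^N\setminus\Omega)$.

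## 2. The sphere

For $\zeta=(z,t)\in\mathbb H:=\mathbb R^N\times(0,\infty)$ put
$$k_\zeta(x)=\frac t{t^2+|x-z|^2},\qquad d\sigma_\zeta=\frac{k_\zeta^N}{I}\,dx,\qquad \xi_\zeta(x)=\frac{\big(2t(x-z),\,t^2-|x-z|^2\big)}{t^2+|x-z|^2}\in\mathbb S^N .$$
On $\mathbb H$ we use the hyperbolic Laplacian $\Delta_{\mathbb H}=t^2(\Delta_z+\partial_t^2)-(N-1)t\partial_t$ and the orthonormal frame $\nabla=(t\nabla_z,-t\partial_t)$. Direct computation gives
$$\nabla k_\zeta^\beta=\beta\,\xi_\zeta k_\zeta^\beta,\qquad\Delta_{\mathbb H}k_\zeta^\beta=\beta(\beta-N)k_\zeta^\beta,\qquad\Delta_{\mathbb H}t^\beta=\beta(\beta-N)t^\beta.\tag{2.1}$$

Fix $\zeta$. The map $\xi=\xi_\zeta$ identifies $\sigma=\sigma_\zeta$ with the uniform probability measure on $\mathbb S^N$, and
$$|\xi(x)-\xi(y)|^2=4k_\zeta(x)k_\zeta(y)|x-y|^2 .$$
We regard $\hat u=u/U_\zeta$ as a function on $\mathbb S^N$. The symbols $\|\cdot\|_r$ for $r<\infty$ and $\langle\cdot,\cdot\rangle$ always refer to $\sigma$. Normalize
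$$\mathcal E_a(u)=\frac1{AI}\Big(\|(-\Delta)^{s/2}u\|_{L^2}^2+\int_\Omega au^2\Big),\qquad\mathcal N(u)=\frac{[u]_\mu}{[U_\zeta]_\mu}.$$
Neither depends on $\zeta$, and $1-\delta(a)=\inf_X\mathcal E_a/\mathcal N^2$.

We recall some classical facts [L, B, FL]. For $0\le\nu<N$, let $\mathsf K_\nu$ be the operator with kernel $\text{const}\cdot|\xi-\eta|^{-\nu}$, normalized by $\mathsf K_\nu1=1$. On spherical harmonics of degree $\ell$ it has the eigenvalue
$$\prod_{j=0}^{\ell-1}\frac{j+\nu/2}{j+N-\nu/2}.$$
With $\mathsf K=\mathsf K_\mu$,
$$\mathcal E_0(u)=\langle\hat u,\mathsf K_\tau^{-1}\hat u\rangle,\qquad\mathcal N(u)^{2p}=\langle|\hat u|^p,\mathsf K|\hat u|^p\rangle .$$
Denote the eigenvalues of $\mathsf K_\tau^{-1}$ by $\lambda_\ell$, and those of $\mathsf K$ by $\kappa_\ell$. Then $\lambda_0=\kappa_0=1$, the $\lambda_\ell$ increase strictly, the $\kappa_\ell\ge0$ do not increase, and
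$$\lambda_1=q-1=p-1+p\kappa_1.\tag{2.2}$$
Positivity of $\mathsf K$ and the sharp Hardy–Littlewood–Sobolev (HLS) and Sobolev inequalities give
$$\|\hat u\|_2\le\|\hat u\|_p\le\mathcal N(u)\le\|\hat u\|_q\le\mathcal E_0(u)^{1/2}.\tag{2.3}$$
Since $p>q/2$ and $1-4/q=\theta/N$, Hölder's inequality gives
$$\|\hat u\|_2^2\le\sigma_\zeta(\Omega)^{\theta/N}\,\mathcal N(u)^2\qquad(u\in X).\tag{2.4}$$
In particular $\|u\|_{L^2}\le C\mathcal N(u)$ on $X$, so $\delta$ is Lipschitz with respect to the $L^\infty$ norm.

The next lemma is known; see [FL, DK, VWY]. We include its short proof.

**Lemma 2.1.** *For $u\in X$ and $g\in L^{q/p}(\sigma)$,*
$$\sum_{i=1}^{N+1}\mathcal E_a(\xi_iu)\le\mathcal E_a(u)+(q-2)\|\hat u\|_2^2,\tag{2.5}$$
$$\sum_{i=1}^{N+1}\langle\xi_ig,\mathsf K\xi_ig\rangle\ge\kappa_1\langle g,\mathsf Kg\rangle.\tag{2.6}$$

*Proof.* Since $|\xi|=1$, the potential terms in (2.5) cancel. For $s=1$, (2.5) is an identity, because $\sum_i|\nabla_x\xi_i|^2=12k_\zeta^2$, $A=3$ and $q=6$.

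For $s<1$, insert
$$\sum_i\big(\xi_i(x)u(x)-\xi_i(y)u(y)\big)^2=(u(x)-u(y))^2+|\xi(x)-\xi(y)|^2u(x)u(y)$$
into the Gagliardo seminorm. This gives
$$\sum_i\mathcal E_0(\xi_iu)-\mathcal E_0(u)=\langle\hat u,\mathsf T\hat u\rangle\qquad(u\in\dot H^s),$$
where $\mathsf T$ has the positive integrable kernel $\text{const}\cdot|\xi-\eta|^{2-N-2s}$. Taking $u=U_\zeta$ shows that $\mathsf T1=\lambda_1-1=q-2$. Schur's test gives (2.5).

The operator $\sum_i\xi_i\mathsf K\xi_i$ has a kernel depending only on $\xi\cdot\eta$, so it is diagonal on spherical harmonics. Multiplication by $\xi_i$ raises the degree by at most one. Hence its eigenvalue in degree $\ell$ is at least $\kappa_{\ell+1}\ge\kappa_1\kappa_\ell$. This proves (2.6) on $L^2$, and the general case follows by density and HLS. ∎

## 3. Green functions and projected bubbles

We use standard potential theory, valid for every bounded open set [La, BG]. The function $G_0\ge0$ is symmetric, and $\gamma^{-1}G_0$ is the kernel of $R_0$. Moreover,
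$$H_0(x,y)=\int|x-w|^{-\tau}\,d\omega_y(w)\qquad(y\in\Omega),\tag{3.1}$$
where the harmonic measure $\omega_y$ is a probability measure on $\mathbb R^N\setminus\Omega$. Formula (3.1) holds for all $x$ outside a fixed null subset of $\partial\Omega$.

**Lemma 3.1.** *(i) We have $|H_a-H_0|\le C$, $\ 0\le G_a(x,y)\le C|x-y|^{-\tau}$ and $\|G_a(x,\cdot)\|_{L^2}\le C$. For $z\in\Omega$, $|H_a(z,\cdot)|\le Cd(z)^{-\tau}$.*

*(ii) $H_a$ is continuous on $\Omega\times\Omega$, and $z\mapsto G_a(z,\cdot)\in L^2$ is continuous on $\Omega$. Locally uniformly in $z\in\Omega$, and for all $y\in\mathbb R^N$,*
$$H_a(z,y)-\phi_a(z)=O\big(\min\{1,|y-z|^{\theta/2}\}\big).$$

*(iii) With $f=(b-a)G_a(z,\cdot)$,*
$$\gamma(\phi_b-\phi_a)(z)=\int_\Omega f\,G_b(z,\cdot)=\int_\Omega f\,G_a(z,\cdot)-\int_\Omega f\,R_bf .\tag{3.2}$$

*(iv) For each $y\in\mathbb R^N$ there is a measure $\nu_y\ge0$ on $\mathbb R^N\setminus\Omega$, of mass at most $C$, such that for all $x$ as in (3.1),*
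$$H_a(x,y)=\frac1\gamma\int_\Omega\frac{a(w)G_a(w,y)}{|x-w|^\tau}\,dw+\int\frac{d\nu_y(w)}{|x-w|^\tau}.$$

*Proof.* The resolvent identity $R_a=R_0-R_0(a-aR_aa)R_0$ gives
$$H_a(x,y)-H_0(x,y)=\frac1\gamma\int_\Omega G_0(x,\cdot)\,(a-aR_aa)G_0(y,\cdot).$$
Here $\|R_a\|\le C$, and $\|G_0(x,\cdot)\|_{L^2}\le C$ because $2\tau<N$. Also $G_a\ge0$, because $\mathcal E_a(|u|)\le\mathcal E_a(u)$. Together with (3.1), this proves (i).

By (3.1), $H_0(x,y)$ is locally Lipschitz in $x\in\Omega$, uniformly in $y$. Since $0<\theta<2$, scaling gives
$$\big\||\cdot-y|^{-\tau}-|\cdot-z|^{-\tau}\big\|_{L^2(\mathbb R^N)}=C|y-z|^{\theta/2}.$$
So $z\mapsto G_0(z,\cdot)\in L^2$ is locally Hölder with exponent $\theta/2$. Now (ii) follows from the formula for $H_a-H_0$, symmetry and (i).

Part (iii) is the resolvent identity $R_a-R_b=R_a(b-a)R_b$ on the diagonal, together with $G_b(z,\cdot)=G_a(z,\cdot)-R_bf$.

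For (iv), take $\nu_y=\delta_y$ if $y\notin\Omega$. If $y\in\Omega$, insert (3.1) into $R_a=R_0-R_0aR_a$. This gives the formula with
$$\nu_y=\omega_y-\frac1\gamma\int_\Omega a(w)G_a(w,y)\,\omega_w\,dw,$$
whose total variation is at most $C$. To see that $\nu_y\ge0$, fix a Borel set $B$ and put $f(y)=\omega_y(B)$. Then $\nu_y(B)=(f-R_a(af))(y)$. The function $f$ is bounded and excessive for the Dirichlet semigroup $(T_r)$ of $(-\Delta)^s$ on $\Omega$. Hence it is the increasing limit of the potentials $f_j=R_0g_j$, where $g_j=j(f-T_{1/j}f)\ge0$. Since $f_j-R_a(af_j)=R_ag_j\ge0$, we obtain $\nu_y(B)\ge0$. ∎

The function $\psi=\psi_{a,\zeta}$ is characterized by
$$\mathcal E_a(\psi,v)=\int\hat v\,d\sigma\qquad(v\in X).$$
Define
$$e=1-\hat\psi,\qquad E_a(\zeta)=\int e\,d\sigma=1-\mathcal E_a(\psi).$$
By (2.3), $\mathcal N(\psi)\ge\|\hat\psi\|_2\ge1-E_a(\zeta)>0$. Therefore
$$1-\delta(a)\le\frac{\mathcal E_a(\psi)}{\|\hat\psi\|_2^2}\le\frac1{1-E_a(\zeta)}.\tag{3.3}$$

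**Lemma 3.2.** *Let $\zeta=(z,t)$, with $z\in\Omega$ in (a)–(d).*

*(a) $0\le\hat\psi\le C$, $\ \|e\|_2\le C(t/d(z))^\tau$, and $|E_a(\zeta)-E_0(\zeta)|\le Ct^\tau$.*

*(b) $AI\,E_a(\zeta)\le\gamma\phi_a(z)t^\tau+Ct^{2s}$.*

*(c) As $t\to0$, locally uniformly in $z$ and uniformly in $a$ for fixed $M$,*
$$AI\,E_a(\zeta)=\gamma\phi_a(z)t^\tau+O(t^{2s}),\qquad\|e\|_2^2\le C\phi_a(z)^2t^{2\tau}+o(t^{2s}).$$

*(d) If $b\to a$ in $L^\infty$, $z\to z_0\in\Omega$, $t\to0$, and $a$ is continuous at $z_0$, then*
$$AI\,E_b(\zeta)=\gamma\phi_b(z)t^\tau-(Ja(z_0)+o(1))\,t^{2s}.$$

*(e) Under (T), for all $\zeta\in\mathbb H$,*
$$E_0(\zeta)\ge\sigma_\zeta(\mathbb R^N\setminus\Omega)^{2/q}\ge c\Big(\frac t{t+d(z)}\Big)^\tau .$$
*Consequently $\phi_a(z)\ge c\,d(z)^{-\tau}-C$ in $\Omega$.*

*Proof.* Put $P=\gamma^{-1}At^{-\tau/2}U_\zeta^{q-1}$. This is a probability density, and
$$P*|\cdot|^{-\tau}=t^{-\tau/2}U_\zeta=(t^2+|\cdot-z|^2)^{-\tau/2}=:v .$$
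Define
$$g=\int G_a(\cdot,y)P(y)\,dy,\qquad h=\int H_a(\cdot,y)P(y)\,dy=v-g,\qquad D=|\cdot-z|^{-\tau}-v .$$
Then $\psi=t^{\tau/2}g$, $\ 0\le g\le Cv$, $\ e=h/v$, and
$$AI\,E_a=\gamma t^\tau\int hP,\qquad\|e\|_2^2=\frac{t^N}I\int\frac{h(y)^2\,dy}{(t^2+|y-z|^2)^{2s}}.\tag{3.4}$$
We have $0\le D\le|x-z|^{-\tau}\min\{1,Ct^2|x-z|^{-2}\}$. Hence, by scaling,
$$\int D^2\le\int D\,|x-z|^{-\tau}\,dx=Ct^\theta,\qquad t^N\int\frac{dy}{(t^2+|y-z|^2)^{2s}}=Ct^{2\tau}.\tag{3.5}$$

Integrate the formula of Lemma 3.1(iv) against $P(x)$, and compare with its value at $x=z$:
$$h(y)=H_a(z,y)-\frac1\gamma\int_\Omega aD\,G_a(\cdot,y)-\int D\,d\nu_y .\tag{3.6}$$
Now integrate (3.6) against $P(y)$. The first term on the right becomes $h(z)$, to which we apply (3.6) again. We obtain
$$\frac{AI}{t^\tau}E_a=\gamma\phi_a(z)-\int_\Omega aD\,\big(G_a(\cdot,z)+g\big)-\varrho,\qquad0\le\varrho\le\frac{Ct^2}{d(z)^{\tau+2}}.\tag{3.7}$$

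(a) For $a=0$, (3.6) gives $0\le h\le H_0(z,\cdot)\le d(z)^{-\tau}$. Adding a potential changes $h$ by at most $C$, so $|h|\le Cd(z)^{-\tau}$. Now use (3.4) and (3.5).

(b) This follows from (3.7), (3.5) and $\varrho\ge0$.

(c) The first claim follows from (3.7), (3.5) and $\theta<2$. By (3.6) and Cauchy–Schwarz, $h-H_a(z,\cdot)=O(t^{\theta/2})$. Lemma 3.1(ii) then gives
$$h(y)=\phi_a(z)+O\big(\min\{1,(t+|y-z|)^{\theta/2}\}\big).$$
Since $\theta-4s=-N$, (3.4) yields $\|e\|_2^2\le C\phi_a(z)^2t^{2\tau}+O(t^N\log(1/t))$. The last term is $o(t^{2s})$.

(d) Apply (3.7) to $b$ and substitute $x=z+tx'$. Since $H_b(\cdot,z)$ and $h$ are bounded,
$$t^\tau\big(G_b(x,z)+g(x)\big)\to|x'|^{-\tau}+(1+|x'|^2)^{-\tau/2}.$$
The left side is at most $C|x'|^{-\tau}$. By dominated convergence, the integral in (3.7) equals $(Ja(z_0)+o(1))t^\theta$.

(e) For $a=0$ we have $\mathcal E_0(U_\zeta,\psi)=\mathcal E_0(\psi)$. Hence $E_0=\mathcal E_0(U_\zeta-\psi)\ge\|e\|_q^2$, and $e=1$ outside $\Omega$. This gives the first inequality. For the second, apply (T) at a point of $\mathbb R^N\setminus\Omega$ nearest to $z$, with $r=t+d(z)$. On that ball $k_\zeta\ge ct/r^2$. Letting $t\to0$ and using (c) gives $\phi_0\ge c\,d^{-\tau}$. Finally, $|\phi_a-\phi_0|\le C$. ∎

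By (3.3) and (c), $\delta(a)\ge0$ for every coercive $a$.

## 4. Minimizers and a Hopf lemma

The following is Druet's second variation argument [D], as adapted in [DK, VWY]. Those papers use it when $\delta(a)=0$. We also need its conclusion when $\delta(a)>0$.

**Lemma 4.1.** *Let $u\ge0$ be a minimizer for $S_\mu(a)$ with $\mathcal N(u)=1$. Then there is $\zeta\in\mathbb H$ such that $\|\hat u\|_2^2\ge1-\delta(a)$.*

*Proof.* Let $W$ be the multiple of $|\cdot|^{-\mu}*u^p$ for which $d\rho=Wu^p\,dx$ is a probability measure. For every $\zeta$ we have $d\rho=g\,\mathsf Kg\,d\sigma$, where $g=\hat u^p$.

We first center $\rho$, following Hersch. The function $\zeta\mapsto\int\log k_\zeta\,d\rho$ tends to $-\infty$ as $|z|+t\to\infty$. Choose $r>0$ with $\sup_z\rho(B_r(z))\le1/3$. For $t\le1$ the function is at most $\frac13\log t+O(1)$, uniformly in $z$. So it has a maximum point $\zeta$. By (2.1), $\int\xi\,d\rho=0$ at this point.

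It follows that
$$\mathcal N(u+\varepsilon\xi_iu)^2=1+\varepsilon^2\Big((p-1)\int\xi_i^2\,d\rho+p\langle\xi_ig,\mathsf K\xi_ig\rangle\Big)+O(\varepsilon^3).$$
Write $\delta=\delta(a)$. The functional $\mathcal E_a-(1-\delta)\mathcal N^2$ is nonnegative and vanishes at $u$, so its second variation at $u$ is nonnegative. Sum over $i$, and use (2.6), (2.2) and (2.5):
$$(1-\delta)(q-1)\le\sum_i\mathcal E_a(\xi_iu)\le1-\delta+(q-2)\|\hat u\|_2^2 .\qquad∎$$

**Lemma 4.2.** *$S_\mu(a)$ is attained if and only if $\delta(a)>0$. If $\delta(a)=0$, every minimizing sequence with $\mathcal N(u_n)=1$ satisfies $\mathcal E_0(u_n)\to1$.*

*Proof.* Suppose that $\delta(a)=0$ and $u$ is a normalized minimizer. Then so is $|u|$. Lemma 4.1 and (2.4) give $1\le\sigma_\zeta(\Omega)^{\theta/N}<1$, which is absurd.

Now let $(u_n)$ be a normalized minimizing sequence for any coercive $a$. Along a subsequence, $u_n\to u$ weakly in $X$, strongly in $L^2$ and almost everywhere. The Brezis–Lieb lemma and its Hartree version [MS, Lemma 3.3] give
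$$\mathcal N(u)^k+\mathcal N(u_n-u)^k\to1,$$
with $k=q$ if $\mu=0$ and $k=2p$ if $\mu>0$. Since $k>2$, we get $\mathcal E_0(u_n-u)\ge1-\mathcal N(u)^2-o(1)$. Therefore
$$1-\delta=\mathcal E_a(u)+\mathcal E_0(u_n-u)+o(1)\ge\mathcal E_a(u)+(1-\delta)\big(1-\mathcal N(u)^2\big)-o(1).$$
So either $u$ is a minimizer or $u=0$. If $u=0$, then $1\le\mathcal E_0(u_n)\to1-\delta$, and hence $\delta=0$. Both claims follow. ∎

We now define the first eigenvalue
$$\Lambda_a(\zeta)=\min\Big\{\mathcal E_a(u):\ u\in X,\ \int(u/U_\zeta)^2\,d\sigma_\zeta=1\Big\}.$$
The constraint reads $\int u^2k_\zeta^{2s}\,dx=I$. The minimum is attained because $X\subset L^2(\Omega)$ is compact, and it is continuous in $\zeta$.

**Proposition 4.3 (differential inequality).** *Let $w$ be $C^2$ near $\zeta$, with $w\le\Lambda_a$ and $w(\zeta)=\Lambda_a(\zeta)$. Then, at $\zeta$,*
$$\Delta_{\mathbb H}w+2s\tau\,(w-1)\le\frac Ns\,\frac{|\nabla w|^2}{w}.$$

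*Proof.* Let $u$ be a normalized eigenfunction for $\Lambda=\Lambda_a(\zeta)$. At a nearby point $\zeta'$, use the test function $uU_{\zeta'}/U_\zeta\in X$. It gives $\Lambda_a(\zeta')\le F(\zeta'):=n_1(\zeta')/n_2(\zeta')$, where
$$n_1(\zeta')=\mathcal E_a(uU_{\zeta'}/U_\zeta),\qquad n_2(\zeta')=\frac1I\int(u/U_\zeta)^2k_{\zeta'}^N\,dx .$$
Both functions are smooth, with $n_1(\zeta)=\Lambda$ and $n_2(\zeta)=1$.

Put $\mathbf m=\int\hat u^2\xi\,d\sigma$. By (2.1) and the eigenvalue equation, at $\zeta'=\zeta$ we have
$$\nabla n_2=N\mathbf m,\qquad\Delta_{\mathbb H}n_2=0,\qquad\nabla n_1=\tau\,\mathcal E_a(u,\xi u)=\tau\Lambda\mathbf m .$$
By (2.1), (2.5) and $q-2=4s/\tau$,
$$\Delta_{\mathbb H}n_1=\tau\Big(\frac\tau2-N\Big)\Lambda+\frac{\tau^2}2\sum_i\mathcal E_a(\xi_iu)\le2s\tau(1-\Lambda).$$
Hence $\nabla F=-2s\Lambda\mathbf m$, and
$$\Delta_{\mathbb H}F=\Delta_{\mathbb H}n_1-2\nabla F\cdot\nabla n_2\le2s\tau(1-\Lambda)+\frac Ns\frac{|\nabla F|^2}\Lambda .$$
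Finally, $F-w$ has a local minimum at $\zeta$. So $\nabla w=\nabla F$ and $\Delta_{\mathbb H}w\le\Delta_{\mathbb H}F$ there. ∎

**Proposition 4.4 (Hopf lemma).** *Put $T=2^{1/\theta}(|\Omega|/I)^{1/N}$ and $\eta_0=2s^2\tau/(9N^3)$. If $\delta(a)=0$, then for every $z\in\mathbb R^N$,*
$$\Lambda_a(z,t)\ge1+\eta_0\,(t/T)^{2s}\quad(t\le T),\qquad\Lambda_a(z,t)\ge2\quad(t\ge T).$$

*Proof.* Since $\delta(a)=0$, (2.4) gives $\Lambda_a(\zeta)\ge\sigma_\zeta(\Omega)^{-\theta/N}>1$. As $\sigma_\zeta(\Omega)\le|\Omega|/(It^N)$, we get $\Lambda_a\ge2$ for $t\ge T$. The same lower bound shows that $\Lambda_a(z,t)\to\infty$ as $|z|\to\infty$, uniformly for $t\le T$.

Fix $0<\varepsilon<1$. With $r=t/T\in(0,1]$, put
$$f=r^{2s}+r^N-\varepsilon r^\tau .$$
By (2.1), $(\Delta_{\mathbb H}+2s\tau)r^\beta=(\beta-2s)(\beta-\tau)r^\beta$. Therefore
$$(\Delta_{\mathbb H}+2s\tau)f=2s\tau\,r^N .$$
The set $\{f>0\}$ has the form $\{r_\varepsilon<r\le1\}$ with $r_\varepsilon>0$. On this set $\varepsilon r^\tau<2r^{2s}$, so $|\nabla f|\le3Nr^{2s}$. Because $4s>N$, this gives $|\nabla f|^2\le9N^2r^N$.

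The function $(\Lambda_a-1)/f$ tends to infinity as $r\downarrow r_\varepsilon$ and as $|z|\to\infty$. So it attains a minimum $\eta>0$ on $\{f>0\}$.

If the minimum is attained at $r=1$, then $\eta\ge1/2\ge\eta_0$. Otherwise $w=1+\eta f\ge1$ touches $\Lambda_a$ from below at an interior point, and Proposition 4.3 gives
$$2s\tau\,\eta\,r^N\le\frac Ns\,9N^2\eta^2r^N .$$
Again $\eta\ge\eta_0$. Thus $\Lambda_a\ge1+\eta_0f$ for all $t\le T$. Let $\varepsilon\to0$. ∎

## 5. Blow-up

We follow the decomposition and coercivity scheme of [E, FKK1], but we project the bubble with the full operator $(-\Delta)^s+b$, as in constructions such as [DDM]. The energy then splits exactly, and all errors are bounded by $\|e\|_2^2$. This is why no restriction on $N$ appears.

**Proposition 5.1.** *Assume (T) and $\delta(a)=0$. Let $b_n\to a$ in $L^\infty$, and let $u_n\in X$ satisfy $\mathcal N(u_n)=1$ and $\mathcal E_{b_n}(u_n)\le1$. Then, along a subsequence,*
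$$u_n=\alpha_n(\psi_{b_n,\zeta_n}+r_n),\qquad|\alpha_n|\to1,\quad t_n\to0,\quad z_n\to z_0\in\Omega,\quad\phi_a(z_0)\le0 .$$
*With $E_n=E_{b_n}(\zeta_n)$ and $e_n=1-\hat\psi_{b_n,\zeta_n}$, we have*
$$\alpha_n^{-2}\,\mathcal E_{b_n}(u_n)=1-E_n+\mathcal E_{b_n}(r_n),\tag{5.1}$$
$$\alpha_n^{-2}\big(\mathcal E_{b_n}(u_n)-1\big)\ge E_n+c\,\mathcal E_0(r_n)-C\|e_n\|_2^2.\tag{5.2}$$

*Proof.* We drop the index $n$.

*Step 1: decomposition.* The sequence is minimizing for $S_\mu(a)$. By Lemma 4.2 and (2.3), it is also minimizing for the Sobolev inequality on $\mathbb R^N$. Such sequences converge in $\dot H^s$ to an optimizer, up to subsequences, translations and dilations [Lio, PP]. After a change of sign, we therefore have $\sup_\zeta\mathcal E_0(u,U_\zeta)\to1$.

The supremum is attained, because $U_\zeta\rightharpoonup0$ as $\zeta$ leaves compact subsets of $\mathbb H$. Let $\zeta$ be a maximum point. Then $\mathcal E_0(u-U_\zeta)\to0$, and by (2.1),
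$$\|\hat u-1\|_q\to0,\qquad\int\hat u\,\xi\,d\sigma=0 .$$
In particular $\sigma_\zeta(\mathbb R^N\setminus\Omega)\to0$. Lemma 3.2(e) gives $z\in\Omega$ and $t/d(z)\to0$. By Lemma 3.2(a), $e$ is bounded and $\|e\|_2\to0$. Hence $\|e\|_q\to0$.

Put $\alpha=(1-E)^{-1}\int\hat u\,d\sigma$ and $r=u/\alpha-\psi$. Then
$$\alpha\to1,\qquad\|\hat r\|_q\to0,\qquad\int\hat r\,d\sigma=0,\qquad\int\hat r\,\xi\,d\sigma=\int e\,\xi\,d\sigma.\tag{5.3}$$
Since $\mathcal E_b(\psi,r)=\int\hat r\,d\sigma=0$, we obtain (5.1).

*Step 2: coercivity.* For $f\in L^2(\sigma)$ let $v=R_b(AU_\zeta^{q-1}f)$, and put $\mathsf Gf=\hat v$. Then $\mathcal E_b(v,v')=\langle f,\hat v'\rangle$ for all $v'\in X$. The same construction on $\mathbb R^N$ without potential gives $\mathsf K_\tau$. So the kernel of $\mathsf K_\tau-\mathsf G$ is
$$\text{const}\cdot|\xi-\eta|^{-\tau}\,|x-y|^\tau H_b(x,y),\qquad\xi=\xi_\zeta(x),\quad\eta=\xi_\zeta(y).$$
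By Lemma 3.1(i), the factor $|x-y|^\tau H_b(x,y)$ is bounded. For almost every fixed $(\xi,\eta)$ it is $O((t/d(z))^\tau)$, and so it tends to zero. Since $2\tau<N$, dominated convergence shows that $\mathsf K_\tau-\mathsf G\to0$ in Hilbert–Schmidt norm.

Let $f$ be the projection of $\hat r$ onto harmonics of degree at least $2$. By Cauchy–Schwarz,
$$\|f\|_2^4=\mathcal E_b(v,r)^2\le\langle f,\mathsf Gf\rangle\,\mathcal E_b(r)\le(\lambda_2^{-1}+o(1))\,\|f\|_2^2\,\mathcal E_b(r).$$
Together with (5.3), this gives
$$\lambda_1\|\hat r\|_2^2\le(\lambda_1/\lambda_2+o(1))\,\mathcal E_b(r)+C\|e\|_2^2.\tag{5.4}$$

*Step 3: the denominator.* Let $\mathcal F(\varphi)=\langle|\varphi|^p,\mathsf K|\varphi|^p\rangle^{1/p}$. Since $p>2$, HLS shows that $\mathcal F$ is $C^2$ on $L^q(\sigma)\setminus\{0\}$. We have $\mathcal F(1)=1$ and $\mathcal F'(1)f=2\int f\,d\sigma$. As $\hat r$ has mean zero, (2.2) gives
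$$\tfrac12\mathcal F''(1)(\hat r,\hat r)=(p-1)\|\hat r\|_2^2+p\langle\hat r,\mathsf K\hat r\rangle\le\lambda_1\|\hat r\|_2^2 .$$

The functions $\varphi$ on the segment from $1$ to $\hat\psi$ are uniformly bounded and close to $1$ in $L^q$. The operator $\mathsf K$ is a contraction on $L^2$ and on $L^\infty$. Hence $|\mathcal F''(\varphi)(f_1,f_2)|\le C\|f_1\|_2\|f_2\|_2$ on this segment. It follows that
$$\mathcal F(\hat\psi)\le1-2E+C\|e\|_2^2,\qquad|\mathcal F'(\hat\psi)\hat r|\le C\|e\|_2\|\hat r\|_2 .$$
Taylor's formula at $\hat\psi$ and the continuity of $\mathcal F''$ at $1$ now give
$$\alpha^{-2}=\mathcal F(\hat\psi+\hat r)\le1-2E+C\|e\|_2^2+C\|e\|_2\|\hat r\|_2+\lambda_1\|\hat r\|_2^2+o(\|\hat r\|_q^2).$$
Subtract this from (5.1). Then use (5.4), $\lambda_1<\lambda_2$, $\|\hat r\|_q^2\le\mathcal E_0(r)\le C\mathcal E_b(r)$ and Young's inequality. This proves (5.2).

*Step 4: location.* The left side of (5.2) is nonpositive. By Lemma 3.2(a) and (e),
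$$c\,(t/d(z))^\tau\le Ct^\tau+C(t/d(z))^{2\tau}.$$
Since $t/d(z)\to0$, we get $d(z)\ge c$. So $z\to z_0\in\Omega$ along a subsequence. Now (5.2) and Lemma 3.2(c) give $\phi_b(z)\le o(1)$. By (3.2), $\phi_b\to\phi_a$ uniformly. Hence $\phi_a(z_0)\le0$. ∎

**Corollary 5.2.** *On every bounded open set, $\phi_a\ge0$ implies $\delta(a)=0$.*

*Proof.* First assume (T), and suppose that $\phi_a\ge0$ and $\delta(a)>0$. The function $\beta\mapsto\delta(a+\beta)$ is continuous and vanishes for $\beta\ge\|a\|_\infty$. Let $\beta^*>0$ be its first zero, and put $a^*=a+\beta^*$. By (3.2), $\phi_{a^*}>\phi_a\ge0$ everywhere. But Proposition 5.1, applied to minimizers for $b_n=a^*-1/n$, gives a point with $\phi_{a^*}(z_0)\le0$. This is a contradiction.

Now let $\Omega$ be arbitrary and suppose that $\delta(a)>0$. Some $u\in C_c^\infty(\Omega)$ satisfies $\mathcal E_a(u)<\mathcal N(u)^2$. Choose a smooth open set $\Omega'\Subset\Omega$ containing its support. By the first case, the Robin function of $\Omega'$ is negative at some point.

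The Robin function does not increase when the set is enlarged. Indeed,
$$1-E_a(\zeta)=\max_{v\in X}\Big(2\int\hat v\,d\sigma-\mathcal E_a(v)\Big)$$
does not decrease, and $\gamma\phi_a(z)=\lim_{t\to0}AI\,t^{-\tau}E_a(z,t)$. So the Robin function of $\Omega$ is negative somewhere. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** By Corollary 5.2, $\delta(a)=0$. By (3.3), $\Lambda_a\le(1-E_a)^{-1}$. Proposition 4.4 therefore gives, as $t\to0$,
$$E_a(z,t)\ge1-\Lambda_a(z,t)^{-1}\ge(\eta_0+o(1))\,(t/T)^{2s}.$$
Since $\phi_a(z)=0$, Lemma 3.2(d) gives $AI\,E_a(z,t)=-(Ja(z)+o(1))t^{2s}$. Hence
$$a(z)\le-\frac{AI\eta_0}{J\,T^{2s}}=-c_0|\Omega|^{-2s/N},\qquad c_0=\frac{A\,I^{1+2s/N}\,\eta_0}{2^{2s/\theta}J}.\qquad∎$$

The upper bound in Theorem 1 rests on the next estimate. Its proof uses no blow-up argument, so its constants do not depend on the shape of $\Omega$.

**Proposition 6.1.** *If $\delta(a)=0$, then $\delta(a-\beta)\le C\beta^{2s/\theta}$ for $0<\beta\le c$.*

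*Proof.* Put $b=a-\beta$. We may assume that $\delta=\delta(b)>0$. Let $u\ge0$ be a minimizer for $S_\mu(b)$ with $\mathcal N(u)=1$. Take $\zeta=(z,t)$, $W$, $\rho$ and $g=\hat u^p$ from the proof of Lemma 4.1. Put $L=\|u\|_{L^2(\Omega)}\le C$.

*Step 1: two bounds in terms of $L$.* We have
$$\mathcal E_a(u)=1-\delta+\frac{\beta L^2}{AI}.$$
Also $\mathcal E_a(u)\ge1$ because $\delta(a)=0$, and $\mathcal E_a(u)\ge\Lambda_a(\zeta)(1-\delta)$ by Lemma 4.1. For small $\beta$ it follows that $\delta\le C\beta L^2\le\frac12$ and $\Lambda_a(\zeta)-1\le C\beta L^2<1$. With Proposition 4.4, we obtain
$$\delta\le C\beta L^2,\qquad t^{2s}\le C\beta L^2.\tag{6.1}$$

*Step 2: the set $\Sigma=\{g>2\}$ satisfies $\rho(\Sigma)\le C\delta$.* Write $\|f\|_{\mathsf K}^2=\langle f,\mathsf Kf\rangle$. This is a seminorm with $\|f\|_{\mathsf K}\le\|f\|_2$, and $\|g\|_{\mathsf K}=1$. By (2.3) and Lemma 4.1,
$$\int g^{2/p}\,d\sigma\ge1-\delta,\qquad(1-\delta)^{p/2}\le\int g\,d\sigma\le1 .$$
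Consequently
$$\|g-1\|_{\mathsf K}^2=2-2\int g\,d\sigma\le p\delta,\qquad\int\Big(g-1-\frac p2\big(g^{2/p}-1\big)\Big)d\sigma\le\frac{p\delta}2 .$$
Since $p>2$, the last integrand is at least $c\min\{(g-1)^2,|g-1|\}$.

Put $g_2=g\mathbf 1_\Sigma$ and $g_1=g-g_2$. Then $\int g_2\,d\sigma\le C\delta$ and $\|g_1-1\|_2^2\le C\delta$. The triangle inequality gives $\|g_2\|_{\mathsf K}^2\le C\delta$. As $\mathsf Kg_1\le2$,
$$\rho(\Sigma)=\langle g_2,\mathsf Kg_1\rangle+\|g_2\|_{\mathsf K}^2\le C\delta .$$

*Step 3: $L\le C(t^{\tau/2}+\delta^{1/2})$.* The Euler–Lagrange equation is
$$\mathcal E_b(u,v)=(1-\delta)\int Wu^{p-1}v\,dx\qquad(v\in X).$$
Take $v=R_bu$. By Lemma 3.1(i), $0\le v\le CL$. Hence $L\le C\int_\Omega Wu^{p-1}dx$.

Outside $\Sigma$ we have $u^{p-1}\le2U_\zeta^{p-1}$. By HLS, coercivity and scaling,
$$\int WU_\zeta^{p-1}dx\le C\|u\|_{L^q}^p\,\|U_\zeta^{p-1}\|_{L^{q/p}}\le Ct^{\tau/2}.$$
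The last norm is finite because $q(p-1)/p>q/2=N/\tau$.

On $\Sigma$ we use Hölder's inequality, Step 2 and $\int_\Omega W\le C\int u^p\le C$:
$$\int_\Sigma Wu^{p-1}dx\le\rho(\Sigma)^{1-1/p}\Big(\int_\Omega W\Big)^{1/p}\le C\delta^{1-1/p}\le C\delta^{1/2}.$$

*Step 4: conclusion.* By (6.1), $\delta^{1/2}\le C\beta^{1/2}L$. For small $\beta$, Step 3 therefore gives $L^2\le Ct^\tau$. Then (6.1) gives first $t^\theta\le C\beta$, and next
$$\delta\le C\beta t^\tau\le C\beta^{1+\tau/\theta}=C\beta^{2s/\theta}.\qquad∎$$

**Proof of Theorem 1.** Put $m=m(a)$. Since $\phi_0\ge0$, Lemma 3.1(i) gives $m\le C$. The case $m=0$ is Corollary 5.2, so assume $m>0$.

*Lower bound.* Choose $z$ with $\phi_a(z)\le-m/2$, and take $t^\theta=cm$ with $c$ small. Lemma 3.2(b) gives $E_a(z,t)\le-c\,m^{2s/\theta}$. By (3.3) and $m\le C$, we get $\delta(a)\ge c\,m^{2s/\theta}$.

*Upper bound.* Since $\delta(a)\le1$, we may assume that $m$ is small. Let $0\le\beta\le1$, and let $z$ be a point with $\phi_a(z)<0$. Then $\phi_0(z)\le C$.

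The average of $|x-w|^{-\tau}$ over $x\in B_r(z)$ is at most $C|z-w|^{-\tau}$, for all $r$ and $w$. By (3.1), the average of $H_0(\cdot,z)$ over $B_r(z)$ is therefore at most $C\phi_0(z)\le C$. So the average of $G_{a+\beta}(\cdot,z)$ is at least $r^{-\tau}-C$. Fixing a small $r$ gives $\|G_{a+\beta}(z,\cdot)\|_{L^2}\ge c$.

The resolvent identity gives $G_a\ge G_{a+\beta}$. By (3.2), there is thus a constant $c_1>0$ such that
$$\phi_{a+\beta}(z)\ge\phi_a(z)+c_1\beta\qquad\text{whenever }\phi_a(z)<0 .$$
At all other points, $\phi_{a+\beta}\ge\phi_a\ge0$.

Take $\beta=m/c_1$. Then $\phi_{a+\beta}\ge0$, and so $\delta(a+\beta)=0$ by Corollary 5.2. Proposition 6.1, applied to $a+\beta$, gives $\delta(a)\le Cm^{2s/\theta}$.

The statement on attainment now follows from Lemma 4.2. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** We first check the claim about critical potentials. A critical $a$ satisfies $\mathcal E_a(u)\ge\mathcal N(u)^2\ge c\|u\|_{L^2}^2$, so it is coercive. By Theorem 1, $\phi_a\ge0$. If $\inf\phi_a>0$, then (3.2) and Theorem 1 give $\delta(a-\varepsilon)=0$ for small $\varepsilon$, which contradicts criticality.

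Now let $a$ be as in the theorem. Then $\delta(a)=0$. By Lemma 3.2(e), $Z$ is nonempty and compact. By Theorem 2, $a$ is bounded above by a negative constant on a compact neighbourhood of $Z$ in $\Omega$. Since $\phi_b\to\phi_a$ uniformly, this neighbourhood contains $\{\phi_b<0\}$ for $b$ near $a$. So $\Phi_b$ is well defined and attains its maximum.

If $\delta(b)=0$, both sides of (1.3) vanish by Theorem 1. It therefore suffices to consider $b_n\to a$ with $\delta_n>0$, and to argue along subsequences. Put $\Phi_n^*=\max\Phi_{b_n}>0$.

At points where $\phi_{b_n}(z)<0$, define
$$t_n^*(z)=\Big(\frac{\tau\gamma|\phi_{b_n}(z)|}{2sJ|a(z)|}\Big)^{1/\theta}.$$
This tends to zero uniformly. For $t=x\,t_n^*(z)$ with $x>0$,
$$\frac{\gamma|\phi_{b_n}(z)|\,t^\tau}{AI}=\frac{2s}\theta\,x^\tau\,C_*\Phi_{b_n}(z),\qquad\frac{J|a(z)|\,t^{2s}}{AI}=\frac\tau\theta\,x^{2s}\,C_*\Phi_{b_n}(z).\tag{7.1}$$
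Take a maximum point of $\Phi_{b_n}$ and $x=1$. Lemma 3.2(d) and (3.3) give
$$\delta_n\ge(1+o(1))\,C_*\Phi_n^*.\tag{7.2}$$

Conversely, let $u_n$ be almost-minimizers as in the theorem. Apply Proposition 5.1. Then $z_0\in Z$, and so $a(z_0)<0$. Inserting Lemma 3.2(c) and (d) into (5.2) gives
$$(1+o(1))\delta_n+c\,\mathcal E_0(r_n)\le-(1+o(1))\frac{\gamma\phi_{b_n}(z_n)t_n^\tau}{AI}-(1+o(1))\frac{J|a(z_n)|t_n^{2s}}{AI}.$$
In particular $\phi_{b_n}(z_n)<0$. With $x_n=t_n/t_n^*(z_n)$, (7.1) turns this into
$$(1+o(1))\delta_n+c\,\mathcal E_0(r_n)\le C_*\Phi_{b_n}(z_n)\,\frac{(2s+o(1))x_n^\tau-(\tau+o(1))x_n^{2s}}\theta .$$
The function $(2sx^\tau-\tau x^{2s})/\theta$ has maximum value $1$, attained only at $x=1$. Comparing with (7.2), we conclude that
$$\delta_n\sim C_*\Phi_n^*,\qquad\Phi_{b_n}(z_n)\sim\Phi_n^*,\qquad x_n\to1,\qquad\mathcal E_0(r_n)=o(\delta_n).$$
Finally $E_n=O(\delta_n)$, so (5.1) gives $|\alpha_n|=1+O(\delta_n)$. ∎

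**Proof of Corollary 4.** By (3.2), uniformly in $\Omega$,
$$\gamma\phi_{a+\varepsilon V}=\gamma\phi_a+\varepsilon Q_V-\varepsilon^2B_V+O(\varepsilon^3).\tag{7.3}$$
By Lemma 3.1, $Q_V$ and $B_V$ are bounded and continuous. Since $\phi_a\ge0$, points where $\phi_{a+\varepsilon V}<0$ can accumulate, as $\varepsilon\to0$, only on $Z\cap\{Q_V\le0\}$. With Theorem 1, this proves (b).

For (a), at such points
$$\varepsilon^{-2s/\theta}\,\Phi_{a+\varepsilon V}=\big(\gamma\phi_a/\varepsilon+Q_V+O(\varepsilon)\big)_-^{2s/\theta}\,|a|^{-\tau/\theta}.$$
The maximum of this expression tends to $\max_Z(Q_V)_-^{2s/\theta}|a|^{-\tau/\theta}$. A convergent family $z_\varepsilon$ achieves this limit only if it tends to a maximum point and $\phi_a(z_\varepsilon)=o(\varepsilon)$. Now apply Theorem 3.

For (c), take $z_0\in Z$ with $Q_V(z_0)=0$. Since $\Omega$ is connected, the strong maximum principle gives $G_a(z_0,\cdot)>0$ in $\Omega$. Hence $B_V(z_0)>0$. By (7.3), $m(a+\varepsilon V)\ge c\varepsilon^2$, and Theorem 1 gives the lower bound.

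Under the additional assumptions, (7.3) shows that $\phi_{a+\varepsilon V}(z)<0$ forces $z=z_0+\varepsilon y$ with $y$ bounded. Uniformly for bounded $y$,
$$\varepsilon^{-2}\gamma\phi_{a+\varepsilon V}(z_0+\varepsilon y)\to y\cdot\mathsf My+\mathsf v\cdot y-B_V(z_0).$$
The minimum of the right side is $-B_V(z_0)-\frac14\mathsf v\cdot\mathsf M^{-1}\mathsf v$. The claim follows from (1.3). ∎
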